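\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\h}{\mathbf H}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

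\title{Imaginary Geometry with Measure-Valued Boundary Data:\\ One Flow Line or Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $\kappa>0$, let $\lambda=\pi/\sqrt\kappa$, and let $h$ be a Gaussian free field on the upper half-plane. Miller and Sheffield proved that, for piecewise constant boundary data, the $\SLE_\kappa(\rho)$ flow line of $h$ is determined by $h$. We study boundary data $\sgn(x)(\nu-\lambda\,dx)$, where $\nu$ is any Poisson integrable positive measure of full support with no atom at the origin.

We show that a flow line from the origin always exists as a Loewner chain. It is unique, and determined by $h$, if and only if $\int_{-1}^1\nu(dx)/|x|=\infty$. When the integral converges, exactly two flow lines are determined by $h$, and every other one chooses between them by an independent coin toss. For $\kappa\in(0,4)$ every flow line is a continuous, simple, transient curve. The proof of uniqueness is the same for all $\kappa$ and uses neither duality nor reversibility.
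\end{abstract}

\tableofcontents

\section{Introduction}

A differential equation with a rough right-hand side can have several solutions from the same initial point. The formal equation $\eta'=e^{ih(\eta)/\chi}$, with $h$ a Gaussian free field (GFF), is very rough, and yet its solution is known to be a function of $h$ when the boundary values of $h$ are piecewise constant. In this article we find out how much of that statement is due to the boundary values.

\subsection{Overview}

Couplings of the Schramm--Loewner evolution with the GFF go back to Schramm and Sheffield \cite{SS13} and Dub\'edat \cite{Dub09}, who proved for particular boundary data that the field determines the path. Miller and Sheffield \cite[Theorems 1.1--1.3]{MS16} established existence, determination by the field, and continuity for every $\kappa$ and all piecewise constant data with finitely many jumps. Their path runs until the \emph{continuation threshold}, when it hits a part of $\R_+$ with data at most $-\lambda$ or a part of $\R_-$ with data at least $\lambda$.

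The extensions to rough data that we know of concern level lines, $\kappa=4$. Powell and Wu \cite{PW17} treated functions which have one-sided limits everywhere and stay a fixed distance from the threshold. They asked for the most general data for which a coupling exists. Lupu and Wu \cite{LW} allowed a measure, with a restriction on its atoms, on one side of the starting point, with constant data on the other side. They construct the curve from $\mathrm{CLE}_4$ and Brownian excursions.

We allow every $\kappa>0$, measures on both sides, arbitrary atoms away from the starting point, and data arbitrarily close to the threshold. In this generality the determination theorem of \cite{MS16} is false. Our main result says exactly when it holds and describes all of the flow lines when it does not.

\subsection{Background and setting}

Fix $\kappa>0$ and write $\lambda=\pi/\sqrt\kappa$ and $\chi=2/\sqrt\kappa-\sqrt\kappa/2$. The zero boundary GFF $h^0$ on the upper half-plane $\h$ has covariance $\log|z-\ol w|-\log|z-w|$. Let $P(z,x)=\im z/(\pi|z-x|^2)$, and let $P\mu$ denote the Poisson integral of a measure $\mu$. Throughout, $\nu$ is a signed measure on $\R$ with $\nu(\{0\})=0$ and $\int(1+x^2)^{-1}|\nu|(dx)<\infty$, and
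\[
 f(dx)=\sgn(x)\big(\nu(dx)-\lambda\,dx\big),\qquad h=h^0+Pf .
\]
Thus $\nu$ measures the distance of the boundary data from the threshold. We call $\nu$ \textbf{admissible} if $\nu\ge0$ and every open interval has positive mass. For $\SLE_\kappa(\rho)$, the density of $\nu$ at $x$ is $\lambda(2+\ol\rho(x))$, where $\ol\rho(x)$ is the sum of the weights between $0$ and $x$. In that case admissibility is exactly the condition that the threshold is almost surely never reached.

Let $W$ be a continuous driving function with $W_0=0$, let $K_t$ be its hulls, and let $g_t\colon D_t=\h\setminus K_t\to\h$ solve $\partial_tg_t=2/(g_t-W_t)$. Write $[a_t,b_t]=\ol K_t\cap\R$, with $a_0=b_0=0$, and
\[
 L_t=g_t(a_t-),\quad R_t=g_t(b_t+),\quad X^L_t=W_t-L_t,\quad X^R_t=R_t-W_t,\quad S_t=R_t-L_t .
\]
Set $V_t=g_t$ on $\R\setminus[a_t,b_t]$, $V_t=L_t$ on $[a_t,0)$, and $V_t=R_t$ on $(0,b_t]$. Set $q_t=g_t'$ on $\R\setminus[a_t,b_t]$ and $q_t=0$ on $(a_t,b_t)$, and define $q_t$ at $a_t,b_t$ by continuity from the outside. The boundary data seen from the tip, and the corresponding harmonic function on $D_t$, are
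\begin{equation}\label{eq:mean}
 \mu_t=\lambda\sgn(\xi-W_t)\one_{[L_t,R_t]}(\xi)\,d\xi+(V_t)_*(q_tf),\qquad
 \Fh_t=P\mu_t\circ g_t-\chi\arg g_t' .
\end{equation}
Arguments of derivatives are normalized to vanish at $\infty$. For piecewise constant $f$, $\Fh_t$ is the function in \cite[Theorem 1.1]{MS16}.

\begin{definition}\label{def:flow}
Let $(\CF_t)$ be the filtration of $W$ and $\sigma$ a finite stopping time. We say that $W$ is a \textbf{flow line of $h$ up to time $\sigma$} if, for every stopping time $\tau\le\sigma$, $K_\tau$ is a local set with harmonic function $\Fh_\tau$. That is, there is a random distribution $\CC$, equal to $\Fh_\tau$ on $D_\tau$, such that given $\CF_\tau$ and $\CC$ the field $h-\CC$ is a zero boundary GFF on $D_\tau$.

A \textbf{flow line}, without qualification, is a flow line up to $\tau_M=\inf\{t:S_t\ge M\}$ for every $M$. It is defined on $[0,T)$, where $T=\lim_M\tau_M\le\infty$.
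\end{definition}

For $\kappa>4$ this is the counterflow line of $-h$ in the language of \cite{MS16}.

\subsection{Main results}

\begin{theorem}\label{thm:exist}
For every $\kappa>0$ and every admissible $\nu$, the field $h$ can be coupled with a flow line.
\end{theorem}

\begin{theorem}\label{thm:unique}
Let $\kappa>0$ and let $\nu$ be admissible.
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{eq:test}
 \int_{-1}^1\frac{\nu(dx)}{|x|}=\infty .
\end{equation}
Then every flow line of $h$ is almost surely determined by $h$, and any two are almost surely equal.
\item[(ii)] Suppose that \eqref{eq:test} fails. Then there are two almost surely distinct flow lines $W^+$ and $W^-$, each determined by $h$. The flow lines of $h$ are exactly the processes which equal $W^+$ on some event independent of $h$ and $W^-$ on its complement.
\end{enumerate}
\end{theorem}

For example, the boundary data $\sgn(x)(\min(|x|,1)-\lambda)$ is bounded, Lipschitz on each half-line, and strictly on the allowed side of the threshold at every $x\ne0$. It has flow lines which are not determined by the field. If $\nu$ has density $(\log\frac1{|x|})^{-a}$ near $0$, uniqueness holds precisely when $a\le1$. The integral \eqref{eq:test} diverges in the settings of \cite{MS16,PW17,LW}.

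The idea of the proof is to grow two conditionally independent flow lines of the same field. If they differ, then at some pair of times both tips are visible from $\infty$. We compute the conditional mean given both hulls, and show that their contact points make no singular contribution. (The difficulty of such computations is discussed in \cite[Section 6.1]{MS16} and \cite{ASW19}.) The boundary data jumps up by $2\lambda$ at each tip, so it has to fall by $2\lambda$ in between. A fall of exactly this size makes the boundary integral of a certain supermartingale diverge logarithmically. This turns out to be possible only at the starting point, and only if \eqref{eq:test} fails.

\begin{theorem}\label{thm:cont}
Let $\kappa\in(0,4)$ and let $\nu$ be admissible. Every flow line is almost surely generated by a continuous simple curve $\eta$ in $\ol\h$, and $|\eta(t)|\to\infty$ as $t\uparrow T$.
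\end{theorem}

The proof rests on a bound for the probability of entering a dead end, in the spirit of Kemppainen and Smirnov \cite{KS17} and Field and Lawler \cite{FL15}. Our bound needs $\kappa<4$. For $\kappa\ge4$ we construct and classify the flow lines as Loewner chains with continuous driving functions, but we do not prove that they are generated by curves.

We record two further results. Write $\nu_n\to\nu$ if the finite measures $(1+x^2)^{-1}\nu_n$ converge weakly on $\R$ to $(1+x^2)^{-1}\nu$. Driving functions converge if they converge uniformly when stopped at each $\tau_M$.

\begin{theorem}\label{thm:stable}
Let $\kappa>0$, let $\nu_n\to\nu$ be admissible, and assume that $\nu$ satisfies \eqref{eq:test}. Then any flow lines of the fields $h^0+Pf_n$ converge in probability to the flow line of $h^0+Pf$.
\end{theorem}

\begin{theorem}\label{thm:signed}
Let $\kappa>0$, and let $\nu$ be a signed measure which is nonnegative on $[-1,1]$ and satisfies \eqref{eq:test}. Flow lines of $h$ up to times $\sigma$ and $\wt\sigma$ which are conditionally independent given $h$ almost surely agree up to time $\sigma\wedge\wt\sigma$.
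\end{theorem}

After scaling, Theorem~\ref{thm:signed} contains \cite[Theorem 1.2]{MS16}, including the cases in which the threshold is reached. We do not use that theorem.

\subsection{Outline}

In Section~\ref{sec:sle} we derive an equation for the driving function and study how a flow line leaves the boundary. In Section~\ref{sec:gff} we review local sets and prove Theorem~\ref{thm:exist}. Section~\ref{sec:inter} treats two flow lines of the same field. Section~\ref{sec:proofs} contains the proofs of the other theorems. The reflection $z\mapsto-\ol z$, $h\mapsto-h$ exchanges left and right, and we use it to obtain the mirror image of each statement.

\section{The Loewner evolution}\label{sec:sle}

\subsection{Deterministic facts}

We use the following standard properties of Loewner chains; see \cite[Chapters 3 and 4]{Law05}. Let $\CZ=\{t:X^L_tX^R_t=0\}$.

\begin{enumerate}
\item[(L1)] $\ol K_t$ is connected and contained in $\ol B(0,S_t)$, and $S_t^2-S_s^2\ge16(t-s)$ for $s<t$. The function $R$ is continuous and nondecreasing. While $X^R>0$, $b_t$ is constant and $dR_t=2\,dt/X^R_t$. The value $V_t(x)$ depends continuously on $(t,W)$.
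\item[(L2)] $V_t$ is convex on $(0,\infty)$ with right derivative $q_t$, and $R_t=\int_0^\infty(1-q_t)\,dx$. For $x\ge b_t$,
\[
 q_t(x)=\exp\Big(-\int_0^t\frac{2\,ds}{(V_s(x)-W_s)^2}\Big).
\]
In particular, $q_t/q_s$ is nondecreasing in $x$ for $s<t$, and $1-q_t(x)\le C\min(1,S_t^2/x^2)$. The map $t\mapsto q_t(x)$ can jump only when $V_t(x)=W_t$.
\item[(L3)] The Poisson kernel is monotone in the domain: $q_t(x)P(g_t(z),V_t(x))\le P(z,x)$.
\item[(L4)] Let $U$ be an open disk or the exterior of a closed disk. Let $t>0$ be the first time that $\ol K_t$ meets $\ol U$, and suppose that $U\cap\h\subseteq D_t$. Then $g_t$ maps any path in $U\cap\h$ ending on $\ol K_t$ to a path ending at $W_t$.
\end{enumerate}

By Lindel\"of's theorem, paths in $D_t$ with different endpoints have images with different endpoints. The prime ends $L_t,R_t$ are reached by paths ending at $a_t,b_t$. So if the endpoint in (L4) lies in $\h$, then $t\notin\CZ$.

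\subsection{The driving function}

Define the masses used up by time $t$ by
\[
 m^R_t=\frac1{2\lambda}\int_{\R_+}(1-q_t)\,d\nu,\qquad m^L_t=\frac1{2\lambda}\int_{\R_-}(1-q_t)\,d\nu .
\]
By (L2), $m^R$ has a bounded derivative as long as $X^R$ is bounded below and $S$ is bounded above.

\begin{lemma}\label{lem:sde}
Let $W$ be a flow line up to $\sigma\le\tau_M$. There is a Brownian motion $B$, stopped at $\sigma$, such that for each fixed $t$, almost surely on $\{t\le\sigma\}$,
\begin{equation}\label{eq:sde}
 W_t=\sqrt\kappa B_t+R_t+L_t-m^R_t+m^L_t .
\end{equation}
If $\nu\ge0$ on $[-2M,2M]$, then $m^L,m^R$ are continuous, \eqref{eq:sde} holds for all $t\le\sigma$ simultaneously, and $\CZ$ has zero Lebesgue measure.
\end{lemma}

\begin{proof}
Define $B_t$ by \eqref{eq:sde}. By \eqref{eq:mean}, $\Fh_t(z)-\Fh_0(z)$ is the imaginary part of
\[
 -\frac{2\lambda}\pi\log\frac{g_t(z)-W_t}{z}-\chi\log g_t'(z)
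 +\frac1\pi\int\Big(\frac{q_t(x)}{V_t(x)-g_t(z)}-\frac1{x-z}\Big)\sgn(x)\big(\nu(dx)-2\lambda\,dx\big).
\]
Take $z=iy$ with $y\to\infty$. The bracket in the integrand, multiplied by $z$, tends to $1-q_t(x)$ and is $O((1+x^2)^{-1})$. Hence $y(\Fh_t(iy)-\Fh_0(iy))\to-2B_t$.

Let $\Lambda_t$ be the decrease in the log conformal radius of $D_t$ seen from $iy$, so that $y^2\Lambda_t\to4t$. Definition~\ref{def:flow}, applied to a circle average about $iy$, shows that $\exp(i\theta\Fh_t(iy)+\theta^2\Lambda_t/2)$ is a martingale. Taking $\theta=-\vartheta y/2$ and $y\to\infty$, we find that $\exp(i\vartheta B_t+\vartheta^2t/2)$ is a martingale. So $B$ has a version which is a stopped Brownian motion.

Under the sign assumption, $m^R$ and $m^L$ are monotone up to Lipschitz terms, and their difference agrees with a continuous process at rational times. Both are continuous at $0$. At any $t>0$ one of $X^L_t,X^R_t$ is positive, so one of $m^L,m^R$ is continuous at $t$, and hence so is the other. The last claim follows from the occupation time formula for $X^L$ and $X^R$.
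\end{proof}

Off $\CZ$ the drift in \eqref{eq:sde} is locally bounded. The Girsanov theorem and \cite{RS05,LSW04} therefore give the following.
\begin{enumerate}
\item[(L5)] Almost surely, if $r$ is rational and $[r,t]\cap\CZ=\emptyset$, then the hulls $g_r(K_u\setminus K_r)$, $u\in[r,t]$, are generated by a continuous curve. If $\kappa\le4$, this curve is simple and stays in $\h$ after it starts.
\end{enumerate}

When $\nu\ge0$, It\^o's formula gives a useful equation for $Y=X^R/S$. We have $X^R\,dR=2\,dt=-X^L\,dL$, so the terms involving $dR$ and $dL$ cancel, and for $t>0$
\begin{equation}\label{eq:Y}
 dY_t=S_t^{-1}\big(-\sqrt\kappa\,dB_t+dm^R_t-dm^L_t\big).
\end{equation}

\subsection{Leaving the boundary}

With the convention $0/0=0$, let
\[
 N^R_t=\int_{(0,1]}\frac{q_t(x)\,\nu(dx)}{V_t(x)-R_t},\qquad N^L_t=\int_{[-1,0)}\frac{q_t(x)\,\nu(dx)}{L_t-V_t(x)} .
\]
Let $A^-$ be the event that, for some $t>0$, we have $X^R>0$ on $(0,t]$ and $\int_0^t|dm^R|/X^R<\infty$. Define $A^+$ in the same way with $L$ in place of $R$. Both events belong to $\CF_{0+}$. Informally, $A^\pm$ says that the flow line starts out along $\R_\pm$.

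\begin{lemma}\label{lem:corner}
Suppose that $\nu\ge0$ on $[-1,1]$ and that $W$ is a flow line up to $\sigma\le\tau_{1/2}$. Almost surely, if $X^R_t>0$ and $N^R_t<\infty$ for some $t\le\sigma$, then $A^-$ occurs and $\int_0^1\nu(dx)/x<\infty$.
\end{lemma}

\begin{proof}
Write $X=X^R$, and let $m$ be the nondecreasing contribution of $(0,1]$ to $m^R$, so that $m^R-m$ is Lipschitz. Let $t_0$ be the last zero of $X$ before $t$. On $(t_0,t]$, (L1) and (L2) give
\[
 d\,\frac{q(x)}{V(x)-R}=\frac{-dq(x)}{X}\qquad\text{for } x>b_t.
\]
If $b_t$ is an atom of $\nu$, then $N^R_t<\infty$ forces $q(b_t)=0$ throughout $(t_0,t]$. Therefore
\begin{equation}\label{eq:finitepush}
 \int_{t_0}^t\frac{dm}{X}\le\frac{N^R_t}{2\lambda}<\infty .
\end{equation}

We claim that the integral in \eqref{eq:finitepush} is almost surely infinite for every excursion of $X$ with $t_0>0$. As $X^L_{t_0}>0$, it suffices to work between a rational time and the first later time at which $X^L\le\eps$. There, after removing a bounded drift by the Girsanov theorem, $dX=-\sqrt\kappa\,dB+dm$. Since $\int dt/X\le R/2<\infty$, the occupation time formula shows that the local time of $X$ at $0$ vanishes. By the downcrossing theorem \cite[Theorem VI.1.10]{RY99}, the expected number of upcrossings of $X$ from $0$ to $\delta$ is $o(1/\delta)$.

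From the end $u$ of each upcrossing until the next zero of $X$, the process $X\exp(-\int_u dm/X)$ is a positive local martingale started from $\delta$. It reaches $c$ with probability at most $\delta/c$. Summing over upcrossings and letting $\delta\to0$, we see that $X\exp(-\int_{t_0}dm/X)$ reaches $c$ in no excursion. As $c>0$ is arbitrary, the claim follows.

Thus $t_0=0$, and $A^-$ occurs by \eqref{eq:finitepush} and $\int dt/X<\infty$. Moreover $b_t=0$, so $V_t(x)-R_t\le xq_t(x)$ by convexity. Hence $\int_0^1\nu(dx)/x\le N^R_t$.
\end{proof}

\begin{lemma}\label{lem:exclusive}
If $\nu\ge0$, then $\p[A^+\cap A^-]=0$ for every flow line.
\end{lemma}

\begin{proof}
Work on $A^+\cap A^-$. Let $\Gamma_t=\int_0^t(dm^R/X^R+dm^L/X^L)$, and stop at the first positive time at which $\Gamma=1$, $S=1$, or $X^LX^R=0$. By \eqref{eq:Y}, $Y$ is bounded and its drift has total variation at most $1$. Hence $Y_{0+}$ exists and $\int_0dt/S_t^2<\infty$. On the other hand, $d\log S=2\,dt/(S^2Y(1-Y))$ and $S_0=0$. So $Y_{0+}\in\{0,1\}$. By \eqref{eq:Y} again, $Ye^{-\Gamma}$ and $(1-Y)e^{-\Gamma}$ are bounded nonnegative supermartingales. One of them starts from $0$ and so remains $0$. This contradicts $X^LX^R>0$.
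\end{proof}

\section{The Gaussian free field}\label{sec:gff}

\subsection{Local sets}

Let $W,\wt W$ be flow lines of $h$, possibly stopped, which are conditionally independent given $h$. Objects associated with $\wt W$ carry a tilde. Let $s\le\tau_M$ and $t\le\wt\tau_M$ be stopping times for $W$ and $\wt W$, and let $\Omega_{s,t}$ be the unbounded component of $D_s\cap\wt D_t$. We use the following result on conditionally independent unions \cite[Lemmas 3.9--3.11]{SS13}, \cite[Lemma 3.6, Propositions 3.7 and 3.8]{MS16}.

\begin{enumerate}
\item[(G1)] There is a $\sigma$-algebra containing $\CF_s\vee\wt\CF_t$ given which $h$, restricted to $\Omega_{s,t}$, is a zero boundary GFF plus a harmonic function $\CC_{s,t}$. The difference $\CC_{s,t}-\wt\Fh_t$ tends to $0$ at every point of $\partial\Omega_{s,t}\setminus\ol K_s$, including $\infty$. The same holds with the two flow lines exchanged.
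\end{enumerate}

We condition here on the stopped driving functions as well as the hulls. This does not change the cited proofs. What they use is that, on the event that the hull avoids a fixed open set $U$, the stopped driving function is conditionally independent of the zero boundary part of $h$ in $U$ given the rest of $h$. This follows from Definition~\ref{def:flow} and the Markov property of the GFF.

Next, suppose that $\CG_1\subseteq\CG_2$, and that given $\CG_i$ the field on a domain $\Omega_i$ is a zero boundary GFF plus a harmonic function $c_i$, where $\Omega_2\subseteq\Omega_1$. Let $G_i$ be the Green's functions, and let $\varrho\in C_0^\infty(\Omega_1)$ be $\CG_1$-measurable. Conditioning the mean one variable $\exp((h-c_1,\varrho)-\frac12G_1(\varrho,\varrho))$ on $\CG_2$ gives
\begin{equation}\label{eq:gauss}
 \E\Big[\exp\big((c_2-c_1,\varrho)-\tfrac12(G_1-G_2)(\varrho,\varrho)\big)\one_{\{\operatorname{supp}\varrho\subseteq\Omega_2\}}\,\Big|\,\CG_1\Big]\le1 .
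\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that $(h_n,W^n,\tau^n)$ has the decomposition of Definition~\ref{def:flow} at time $\tau^n$, with harmonic function $\Fh^n$. Suppose that $(h_n,W^n_{\cdot\wedge\tau^n},\tau^n,\Fh^n)$ converges in law to $(h,W_{\cdot\wedge\tau},\tau,\Fh)$. Then the limit has the same decomposition, with harmonic function $\Fh$.
\end{lemma}

\begin{proof}
The covariance of $h_n-\CC_n$ is dominated by that of $h^0$. So along a subsequence we also have joint convergence of $\CC_n$ to a distribution $\CC$, and of $K^n_{\tau^n}\cup\R$ to a closed connected set $F$ in the Hausdorff sense. By the Carath\'eodory kernel theorem and the Beurling estimate, the Green's functions converge to that of $\h\setminus F$. Passing to the limit in conditional characteristic functionals, we see that $h-\CC$ is conditionally a zero boundary GFF on $\h\setminus F$. The unbounded component of this set is $D_\tau$. Add the fields in the bounded components to $\CC$.
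\end{proof}

In particular, if $t\mapsto\Fh_t$ is continuous, it is enough to check Definition~\ref{def:flow} at the times $t\wedge\tau_M$ with $t>0$ deterministic. Other stopping times are approximated from above by discrete ones.

\subsection{Proof of Theorem~\ref{thm:exist}}

Every admissible $\nu$ is a limit of measures with positive piecewise constant densities with finitely many jumps. These have flow lines by \cite[Theorem 1.1 and Section 3.3]{MS16}. So Theorem~\ref{thm:exist} follows from the next proposition.

\begin{proposition}\label{prop:compact}
Let $\nu_n\to\nu$ be admissible, and let $W^n$ be a flow line of $h_n=h^0+Pf_n$. Then the pairs $(h_n,W^n)$ are tight, and in every subsequential limit $(h,W)$ the process $W$ is a flow line of $h$.
\end{proposition}

\begin{proof}
\emph{Step 1: tightness.} Restrict to an event of high probability on which $B^n$ has a fixed modulus of continuity. The rest of this step is deterministic. We omit the index $n$ and write $\Delta$ for increments.

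Suppose that $W$ oscillates by at least $\eps$ on intervals $[s,t]\subseteq[0,\tau_M]$ whose lengths tend to $0$ as $n\to\infty$. Discarding an initial part of the interval, we may assume that $S_s\ge\eps/2$ and, by symmetry, that $X^L_s\ge\eps/4$. Shorten the interval so that the oscillation is $\eps/8$. Then $X^L\ge\eps/8$ throughout, so $\Delta L$ and $\Delta m^L$ are $o(1)$. By \eqref{eq:sde},
\[
 X^R_u-X^R_s=m^R_u-m^R_s+o(1)\qquad\text{uniformly in }u\in[s,t].
\]
Once $m^R_u-m^R_s$ reaches $2\delta$, we have $X^R\ge\delta$, and from then on $m^R$ grows at a bounded rate. As $\delta$ is arbitrary, $\Delta m^R=o(1)$. So $X^R$ is nearly constant, and $\Delta R\ge\eps/9$ for large $n$.

Now $\Delta R=\int_0^\infty(q_s-q_t)\,dx$, and the range $x>2M$ contributes $o(1)$. So there are $c=c(\eps,M)>0$ and points $x_1<x_2\le2M$ with $x_2-x_1\ge c$ at which $q_s-q_t\ge c$. The function $q_s-q_t=q_s(1-q_t/q_s)$ is a product of a nondecreasing and a nonincreasing function with values in $[0,1]$. It is therefore at least $c^2$ on $[x_1,x_2]$. Thus $2\lambda\Delta m^R\ge c^2\nu_n([x_1,x_2])$, which is bounded below because $\nu$ has full support. This contradiction proves tightness of $W^n$.

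The same computation shows that $m^L,m^R$ are equicontinuous on intervals where $S$ is bounded below. They are uniformly small when $S$ is small, by (L2) and $\nu(\{0\})=0$. So along a subsequence we may assume that $W^n,B^n,m^{L,n},m^{R,n}$ converge almost surely to continuous limits $W,B,\ol m^L,\ol m^R$ which satisfy \eqref{eq:sde}. The times $\tau_M$ converge by (L1).

\emph{Step 2: no mass is lost.} By convexity, $q^n_t\to q_t$ locally uniformly on $\R_+\setminus\{b_t\}$, and the limsup of $q^n_t$ near $b_t$ is at most $q_t(b_t)$. Hence the limit of $q^n_t\nu_n$ on $\R_+$ is $q_t\nu-e_t\delta_{b_t}$, where
\[
 e_t=2\lambda(\ol m^R_t-m^R_t),\qquad 0\le e_t\le q_t(b_t)\,\nu(\{b_t\}).
\]
We show that $e_t=0$. We may assume that $x=b_t$ is an atom and that $q_t(x)>0$. Let $t_0$ be the first time at which $b=x$. For $s<t_0$,
\[
 2\lambda\ol m^R_s\le\nu((0,x))+\int_{[x,\infty)}(1-q_s)\,d\nu\le2\lambda m^R_{t_0},
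\]
so $e_{t_0}=0$ by continuity of $\ol m^R$.

Suppose that $X^R_u=0$ for some $u\in(t_0,t]$. Near $u$ the processes $L$ and $\ol m^L$ are Lipschitz. Since $\ol m^R$ is nondecreasing, \eqref{eq:sde} and L\'evy's modulus of continuity give $(X^R_s)^2\le C(u-s)\log\frac1{u-s}$ as $s\uparrow u$. Then $q_u(x)=0$ by (L2), a contradiction. So $X^R>0$ on $(t_0,t]$. Applying (L2) to the approximations on $[s,t]$, for $t_0<s<t$, gives
\[
 e_t=e_s\exp\Big(-\int_s^t\frac{2\,du}{(X^R_u)^2}\Big)\le e_s .
\]
Since $m^R$ is continuous on $[t_0,t]$, $e_s\to e_{t_0}=0$ as $s\downarrow t_0$. The left side is treated in the same way.

It follows that $\Fh^n_{t\wedge\tau_M}\to\Fh_{t\wedge\tau_M}$ and that $\Fh_t$ is continuous in $t$. Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\section{Interacting flow lines}\label{sec:inter}

In this section $\nu$ may be signed. Boundary values of analytic functions are nontangential limits.

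\subsection{Absence of singular contributions}

Let $\Omega\subseteq\h$ be simply connected with $\h\setminus\Omega$ bounded. Let $\varphi\colon\Omega\to\h$ be conformal with $\varphi(z)-z\to0$ at $\infty$, and let $\psi=\varphi^{-1}$. Let
\[
 \Lambda(z)=\log\frac{|\varphi'(z)|\im z}{\im\varphi(z)}\ge0
\]
be the log of the ratio of the conformal radii of $\h$ and $\Omega$. Let $\beta$ be a planar Brownian motion with exit times $\zeta$ from $\Omega$ and $\zeta_0$ from $\h$, and set $\omega(z)=\p_z[\zeta<\zeta_0]$.

On the set of $\xi\in\R$ where $\psi(\xi)$ is real, $\psi$ is nondecreasing, because the images of vertical rays are disjoint. No such $\xi$ is a twist point. So by McMillan's theorem \cite[Chapter 6]{Pom92}, $\psi$ has a finite nonzero angular derivative almost everywhere on this set. Where it does, $\psi$ is injective and the change of variables formula holds.

\begin{lemma}\label{lem:wind}
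\begin{enumerate}
\item[(a)] If $z$ can be joined to $\infty$ in $\Omega\cap\{w:\im w\ge\im z\}$, then $|\arg\varphi'(z)|\le5\pi$.
\item[(b)] If $\omega(z)\le\frac12$, then $|\arg\varphi'(z)|\le2\pi+C\Lambda(z)$.
\item[(c)] Almost surely on $\{\zeta=\zeta_0\}$, both $\Lambda(\beta_u)$ and $\arg\varphi'(\beta_u)$ tend to $0$ as $u\uparrow\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta(w,w_0)=\arg\frac{\psi(w)-\psi(w_0)}{w-w_0}$ be the continuous branch on $\h^2$ which vanishes at infinity. Take $w_0=\varphi(z)$, so that $\Theta(w_0,w_0)=-\arg\varphi'(z)$.

(a) Let $\gamma$ be such a path, chosen simple and eventually vertical. It avoids the downward ray from $z$, so a branch of $\arg(\cdot-z)$ on $\C\setminus\gamma$ oscillates by at most $4\pi$. A branch of $\arg(\cdot-w_0)$ on $\C\setminus\varphi(\gamma)$ oscillates by $\pi$ along $\R$. Hence $\limsup|\Theta(\cdot,w_0)|\le5\pi$ at $\partial\h$, and the maximum principle applies.

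(b) If $\psi(\xi)$ is real, then $\Theta(\xi,w_0)=\arg(z-\psi(\xi))-\arg(w_0-\xi)\in(-\pi,\pi)$. Consider
\[
 \log\frac{\psi(w)-z}{w-w_0}-\log\frac{\psi(w)-\ol z}{w-\ol w_0}.
\]
Its real part is nonpositive by the Schwarz lemma, and its value at $w_0$ is $-\Lambda(z)-i\arg\varphi'(z)$. By Kolmogorov's weak type inequality, its imaginary part is within $C\Lambda(z)$ of $-\arg\varphi'(z)$ outside a boundary set of harmonic measure $\frac14$. That imaginary part is at most $2\pi$ in absolute value where $\psi$ is real, which is a set of harmonic measure at least $\frac12$.

(c) On this event $\omega(\beta_u)\to0$ by martingale convergence. By the Beurling projection theorem, the hyperbolic distance in $\h$ from $\beta_u$ to $\h\setminus\Omega$ then tends to $\infty$, so $\Lambda(\beta_u)\to0$. At a point $\xi$ where $\psi$ is real and has a nonzero angular derivative, that derivative is positive. Since $|\Theta(\xi,\cdot)|<\pi$, the function $\arg\psi'$ has nontangential limit $0$ there. For harmonic functions, nontangential convergence almost everywhere implies convergence along Brownian paths.
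\end{proof}

\begin{proposition}\label{prop:nosing}
Let $\Omega$ be random, and let $c$ be a random harmonic function on $\Omega$ such that
\begin{equation}\label{eq:subg}
 \E\big[e^{ac(z)-a^2\Lambda(z)/2}\one_{\{z\in\Omega\}}\big]\le1\qquad\text{for all }z\in\h,\ a\in\R .
\end{equation}
Let $p=c+\chi\arg\varphi'$, and take $\beta$ independent of $(\Omega,c)$. Suppose that, almost surely, $p$ is bounded on $\Omega\cap\{\im z>\eps\}$ for each $\eps>0$, and $p(\beta_{\zeta-})\one_{\{\zeta<\zeta_0\}}$ is integrable with respect to the law of $\beta$. Then almost surely
\[
 p(z)=\E_z\big[p(\beta_{\zeta-})\one_{\{\zeta<\zeta_0\}}\big]\qquad\text{for all }z\in\Omega,
\]
where $\E_z$ averages over $\beta$ only.
\end{proposition}

\begin{proof}
Both sides are harmonic, so it suffices to fix $z$ and work on the event that the vertical ray above $z$ lies in $\Omega$. Let $\eps_n$ be independent and uniform on $[2^{-n},2^{1-n}]$. Let $u_n$ be the first time at which $\im\beta=\eps_n$, and set $y_n=\beta_{u_n}$. Optional stopping gives
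\[
 p(z)=\E_z\big[p(\beta_{\zeta-})\one_{\{\zeta\le u_n\}}\big]+\E_z\big[p(y_n)\one_{\{u_n<\zeta\}}\big].
\]
The first term converges to the desired limit. We show that $p(y_n)\one_{\{u_n<\zeta\}}\to0$ in $L^1$ with respect to all of the randomness.

We first prove uniform integrability. The point $y_n$ is the lowest point of $\beta[0,u_n]$, so $|\arg\varphi'(y_n)|\le5\pi$ on $\{u_n<\zeta\}$ by Lemma~\ref{lem:wind}(a). Let $u$ be the first time at which $\im\beta\in[2^{-n},2^{1-n}]$ and $\dist(\beta,\partial\Omega)\le\delta2^{-n}$. By the Beurling estimate, outside an event of probability $C\delta^{1/4}$, $\beta$ leaves $\Omega$ before moving a distance $\sqrt\delta\,2^{-n}$ from $\beta_u$. In that case $u\le u_n<\zeta$ forces $|\eps_n-\im\beta_u|\le\sqrt\delta\,2^{-n}$, which has probability at most $2\sqrt\delta$. Hence
\[
 \p\big[u_n<\zeta,\ \dist(y_n,\partial\Omega)\le\delta2^{-n}\big]\le C\delta^{1/4}.
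\]
Since $\Lambda(y)\le\log(2\im y/\dist(y,\partial\Omega))$, the expectation of $e^{\Lambda(y_n)/8}\one_{\{u_n<\zeta\}}$ is bounded in $n$. The point $y_n$ is independent of $(\Omega,c)$. So \eqref{eq:subg} with $a=\pm\frac12$ and the Cauchy--Schwarz inequality bound the expectation of $e^{|c(y_n)|/4}\one_{\{u_n<\zeta\}}$.

It remains to prove convergence in probability. We have $\one_{\{u_n<\zeta\}}\to\one_{\{\zeta=\zeta_0\}}$. On $\{\zeta=\zeta_0\}$, both $\Lambda(y_n)$ and $\arg\varphi'(y_n)$ tend to $0$ by Lemma~\ref{lem:wind}(c). Finally, \eqref{eq:subg} gives $\p[y_n\in\Omega,\ |c(y_n)|>\eps,\ \Lambda(y_n)\le\delta]\le2e^{-\eps^2/(2\delta)}$.
\end{proof}

\subsection{The conditional mean}

Return to the setting of (G1). Let $\Psi\colon\h\to\Omega_{s,t}$ be conformal with $\Psi(w)-w\to0$ at $\infty$. Set
\[
 \psi=g_s\circ\Psi,\qquad\wt\psi=\wt g_t\circ\Psi,\qquad\varphi=\psi^{-1},\qquad\wt\varphi=\wt\psi^{-1},
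\]
and define $c=(\CC_{s,t}-\Fh_s)\circ g_s^{-1}$ on $\Omega=g_s(\Omega_{s,t})$.

\begin{proposition}\label{prop:mean}
Almost surely $\CC_{s,t}\circ\Psi-\chi\arg\Psi'=P\mu$, where
\[
 \mu=\lambda\sgn(\wt\psi-\wt W_t)\one_{\{\psi\in\h\}}\,d\xi+\lambda\sgn(\psi-W_s)\one_{\{\psi\in[L_s,R_s]\}}\,d\xi+\mu^{\rm out}.
\]
The signed measure $\mu^{\rm out}$ is carried by the points $\xi$ such that $\Psi(\xi)=x$ and $\psi(\xi)=V_s(x)$ for some $x\in\R\setminus\{0\}$. The measure $\mu$ is determined by the two stopped driving functions. It has the analogous representation with the two flow lines exchanged.
\end{proposition}

\begin{proof}
Condition on $\CF_s$. Inequality \eqref{eq:gauss}, for radially symmetric test functions with shrinking support, gives \eqref{eq:subg}. With $p=c+\chi\arg\varphi'$, we have on $\Omega_{s,t}$
\[
 p\circ g_s=(\CC_{s,t}-\wt\Fh_t)+P\wt\mu_t\circ\wt g_t+\chi\arg\wt\varphi'\circ\wt g_t-P\mu_s\circ g_s .
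\]
Consider a neighborhood of a point of $\partial\Omega_{s,t}\cap D_s$. The first term tends to $0$ at that point by (G1). The second and fourth terms are bounded by (L3). The third is bounded by Lemma~\ref{lem:wind}(b): in a small enough neighborhood, $\wt\omega\circ\wt g_t\le\frac12$ by the Beurling estimate and $\wt\Lambda\circ\wt g_t\le\log4$ by the Koebe theorem. Also $p\to0$ at $\infty$. By compactness, $p$ is bounded on $\Omega\cap\{\im z>\eps\}$.

Let $\xi$ be the exit point of $\varphi(\beta)$. On $\{\zeta<\zeta_0\}$ we have $\wt\psi(\xi)\in[\wt L_t,\wt R_t]$, and Lemma~\ref{lem:wind}(c) for $\wt\varphi$ gives
\[
 p(\beta_{\zeta-})=\lambda\sgn(\wt\psi(\xi)-\wt W_t)-P\mu_s(\beta_\zeta).
\]
This is integrable, because $P|\mu_s|$ is positive and harmonic. The function we want to compute is $(P\mu_s+p)\circ\psi$. By Proposition~\ref{prop:nosing}, it equals the Poisson integral of the first term of $\mu$, plus
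\begin{equation}\label{eq:reduced}
 P\mu_s(z)-\E_z\big[P\mu_s(\beta_\zeta)\one_{\{\zeta<\zeta_0\}}\big]\qquad\text{at }z=\psi(w).
\end{equation}

The first part of $\mu_s$ in \eqref{eq:mean} contributes a bounded harmonic function to \eqref{eq:reduced}, whose boundary values form the second term of $\mu$. For $y\in\R$, let $\mathfrak s_y$ be the singular part of the boundary measure of the positive harmonic function $P(\psi(\cdot),y)$. The second part of $\mu_s$ contributes the Poisson integral of
\[
 \mu^{\rm out}=\int\mathfrak s_{V_s(x)}\,q_s(x)f(dx).
\]
At $\mathfrak s_{V_s(x)}$-almost every $\xi$, the function $P(\psi(\cdot),V_s(x))$ tends to $\infty$ nontangentially, so $\psi(\xi)=V_s(x)$. If $q_s(x)>0$, then $P(\Psi(\cdot),x)$ also tends to $\infty$ by (L3), so $\Psi(\xi)=x$.
\end{proof}

\subsection{An exponential supermartingale}

By (G1) and reflection, $c=\im c^*$ for an analytic function $c^*$ on $\Omega$ with $c^*(\infty)=0$. Set $\alpha=-\sqrt\kappa/2$ and
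\[
 \CM(z)=\exp\big(\alpha\re c^*(z)\big)\Big(\frac{|\varphi'(z)|\im\varphi(z)}{\im z}\Big)^{\kappa/8}\one_{\{z\in\Omega\}} .
\]
On the boundary this is the free field form of the martingale which adds a force point of weight $\kappa$ \cite{SW05}. It is a vertex operator of dimension one in the sense of \cite{KM13}.

\begin{lemma}\label{lem:vertex}
For each $z\in\h$, we have $\E[\CM(z)\,|\,\CF_s]\le1$.
\end{lemma}

\begin{proof}
The value $\re c^*(z)$ is the flux of $\nabla c$ across any path from $z$ to $\infty$ in $\Omega$. The difference of the Green's functions of $\h$ and $\Omega$ is
\[
 \log\Big|\frac{\varphi(z)-\varphi(w)}{z-w}\Big|-\log\Big|\frac{\varphi(z)-\ol{\varphi(w)}}{z-\ol w}\Big| .
\]
Applying the flux functional to it in both variables gives $-\log(|\varphi'(z)|\im\varphi(z)/\im z)$. So $\CM(z)$ has the form of the exponential in \eqref{eq:gauss}. The path has to be chosen in advance, so we proceed in small steps.

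Let $t_k=t\wedge k\eps^2$, let $\CG_k=\CF_s\vee\wt\CF_{t_k}$, and define $\CM_k$ using $t_k$ in place of $t$. By Proposition~\ref{prop:mean}, the conditional law in (G1) holds given $\CG_k$. Let $E_k\in\CG_k$ be the event that $g_s^{-1}(z)$ is joined to $\infty$ in $\Omega_{s,t_k}$ by a path on which $\im\wt g_{t_k}>2\eps$. By the Loewner equation, such a path also lies in $\Omega_{s,t_{k+1}}$.

The flux across a bounded piece of the path is given by a test function, obtained by radial mollification. Apply \eqref{eq:gauss} to $\alpha$ times this test function, and let the piece exhaust the path. Fatou's lemma gives $\E[\CM_{k+1}\one_{E_k}\,|\,\CG_k]\le\CM_k$. Hence $\E[\CM\one_{\cap_kE_k}\,|\,\CF_s]\le1$. On $\{z\in\Omega\}$ all of the $E_k$ occur once $\eps$ is small, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{Two exposed tips}

We say that the tip of $K_s$ is \textbf{exposed} if $s\notin\CZ$ and $g_s(\Omega_{s,t})$ contains a half-disk centered at $W_s$. We then write $\xi_0=\varphi(W_s)$. Define $\wt\xi_0$ in the same way.

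\begin{proposition}\label{prop:tips}
Almost surely on the event that both tips are exposed and $\wt\xi_0<\xi_0$, the following hold.
\begin{enumerate}
\item[(a)] No point $\xi<\wt\xi_0$ has $\psi(\xi)\in(L_s,W_s)$.
\item[(b)] If $\nu\ge0$ on $[-1,1]$ and $S_s\le\frac12$, then $N^L_s<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the data between the tips.} Let $I=(\wt\xi_0,\xi_0)$ and $E=\{\xi\in I:\psi(\xi)\in(L_s,W_s)\}$. We claim that
\begin{equation}\label{eq:between}
 \mu=\lambda(1-2\cdot\one_E)\,d\xi\qquad\text{on }I .
\end{equation}
On $I$, real values of $\psi$ are at most $W_s$, and real values of $\wt\psi$ are at least $\wt W_t$. So, on $I$, $\mu^{\rm out}$ is carried by $\{\psi\le L_s,\ \Psi<0\}$, and its counterpart $\wt\mu^{\rm out}$ is carried by $\{\Psi>0\}$.

Off the set $\{\psi\le L_s,\ \Psi<0\}$, the first representation in Proposition~\ref{prop:mean} therefore gives density $-\lambda$ on $E$ and $\lambda$ on $\{\psi\in\h\}$, and no singular part. On the set $\{\psi\le L_s,\ \Psi<0\}$ we use the second representation. There $\wt\mu^{\rm out}$ vanishes and $\wt\psi\in[\wt W_t,\wt R_t]$ almost everywhere, so $\mu=\lambda\,d\xi$. This proves \eqref{eq:between}.

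Since the tips are exposed, $\mu$ has density $-\lambda$ just to the left of $\xi_0$ and density $\lambda$ just to the right of $\wt\xi_0$. Thus $\xi_*=\operatorname{ess\,inf}E$ lies in $I$.

\emph{Step 2: an integral bound.} For a measure $\mu'$, set
\[
 F_{\mu'}(w)=\exp\Big(-\frac1{2\lambda}\int\Big(\frac1{\xi-w}-\frac\xi{1+\xi^2}\Big)\mu'(d\xi)\Big).
\]
Since $c+\chi\arg\varphi'=P\mu\circ\varphi-P\mu_s$, $\alpha/\pi=-1/(2\lambda)$, and $-\alpha\chi=1-\kappa/4$, there is a random constant $C_0\in(0,\infty)$ with
\[
 \exp(\alpha\re c^*)=C_0\,|\varphi'|^{1-\kappa/4}\,\frac{|F_\mu\circ\varphi|}{|F_{\mu_s}|}.
\]
At almost every $\xi\in E$, $\psi$ has an angular derivative. For such $\xi$ and $y=\psi(\xi)$ we get
\[
 \lim_{\eps\to0}\CM(y+i\eps)\,|F_{\mu_s}(y)|=C_0\,|F_\mu(\xi)|/\psi'(\xi).
\]
Lemma~\ref{lem:vertex}, Fatou's lemma and a change of variables now give
\begin{equation}\label{eq:Q}
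 \E[Q_\delta\,|\,\CF_s]\le\int_{L_s+\delta}^{W_s}|F_{\mu_s}(y)|\,dy<\infty,\qquad\text{where}\quad
 Q_\delta=C_0\int_{E\cap\{\psi>L_s+\delta\}}|F_\mu(\xi)|\,d\xi .
\end{equation}
Here we set $Q_\delta=0$ off the event in the statement.

\emph{Step 3: $E$ is an interval.} Let $H(w)=\exp\int_E\frac{d\xi}{\xi-w}$. This function maps $\h$ into $\h$. Its boundary values are negative almost everywhere on $E$ and positive almost everywhere else. By \eqref{eq:between}, $|F_\mu/H|$ is bounded above and below on compact subsets of $I$.

Let $J\subset(\xi_*,\xi_0)$ be a compact interval. By monotonicity, $\psi$ is bounded away from $L_s$ on $E\cap J$. So $H$ is integrable on $E\cap J$ by \eqref{eq:Q}. For $r>0$, the function $r\arg(H+r)$ is the Poisson integral of $\pi r\one_{\{H<-r\}}$. As $r\to\infty$, this function tends to $\im H$, while $r|J\cap\{H<-r\}|\to0$. Hence $\im H$ tends to $0$ on the interior of $J$.

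So $H$ extends analytically across $(\xi_*,\xi_0)$, and it is real and increasing there. It is negative near $\xi_0$, hence on the whole interval. Therefore $E=(\xi_*,\xi_0)$ up to a null set.

\emph{Step 4: conclusion.} We now have $|F_\mu(\xi)|\asymp(\xi-\xi_*)^{-1}$ as $\xi\downarrow\xi_*$. By reflection, $\psi$ is analytic on $(\xi_*,\xi_0)$, and $\psi'\ge1$ there by its normalization at $\infty$. Since every $Q_\delta$ is finite, $\psi(\xi_*+)=L_s$. By monotonicity this proves (a).

Since $\psi'\ge1$, the range of integration in $Q_\delta$ contains $(\xi_*+\delta,\xi_0)$. Thus
\begin{equation}\label{eq:lower}
 \liminf_{\delta\to0}\frac{Q_\delta}{\log(1/\delta)}>0 .
\end{equation}
Under the hypotheses of (b), \eqref{eq:mean} gives, as $y\downarrow L_s$,
\[
 |F_{\mu_s}(y)|\asymp\frac1{y-L_s}\exp\Big(-\frac1{2\lambda}\int_{[-1,0)}\frac{q_s(x)\,\nu(dx)}{y-V_s(x)}\Big).
\]
On $\{N^L_s=\infty\}$ this is $o((y-L_s)^{-1})$, so the bound in \eqref{eq:Q} is $o(\log(1/\delta))$. By Fatou's lemma this is incompatible with \eqref{eq:lower}, which proves (b).
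\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{One flow line}

\begin{proposition}\label{prop:agree}
Suppose that $\nu\ge0$ on $[-1,1]$. Let $W,\wt W$ be flow lines of $h$ up to $\sigma,\wt\sigma$ which are conditionally independent given $h$. Almost surely, if they differ before time $\sigma\wedge\wt\sigma$, then \eqref{eq:test} fails, one of them satisfies $A^+$, and the other satisfies $A^-$.
\end{proposition}

\begin{proof}
Let $\sigma_0$ be the infimum of the times at which they differ. There are times $r>\sigma_0$, arbitrarily close to $\sigma_0$, with $K_r\ne\wt K_r$. These hulls have the same capacity, so neither contains the other. Hence $\partial\Omega_{r,r}$ meets both $\wt D_r$ and $D_r$. Choose rational open disks $U,\wt U$ centered in $\Omega_{r,r}$ such that $U$ meets $K_r$ and has closure in $\wt D_r$, while $\wt U$ meets $\wt K_r$ and has closure in $D_r$.

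Let $s$ be the first time at which $K$ meets the closure of $U$, and define $t$ in the same way from $\wt K$ and $\wt U$. Then $s,t\in(\sigma_0,r]$, and both disks lie in $\Omega_{s,t}$. By (L4), $s\notin\CZ$. By (L5), $g_s^{-1}$ extends continuously to $W_s$, with a value in $\partial U\subseteq\wt D_t$. So the tip of $K_s$ is exposed. The same is true of $\wt K_t$, and $\xi_0\ne\wt\xi_0$. There are only countably many pairs of disks, so Proposition~\ref{prop:tips} and its mirror image apply. Relabel so that $\wt\xi_0<\xi_0$.

Suppose that $\sigma_0>0$. Then one of $X^L_{\sigma_0},X^R_{\sigma_0}$ is positive; by symmetry, say the first. If $r$ is close enough to $\sigma_0$, the images under $g_{\sigma_0}$ of both increments stay away from the midpoint of $(L_{\sigma_0},W_{\sigma_0})$. This midpoint corresponds to a point $\xi$ with $\psi(\xi)\in(L_s,W_s)$ and $\wt\psi(\xi)<\wt W_t$. The latter implies $\xi<\wt\xi_0$, contradicting Proposition~\ref{prop:tips}(a).

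So $\sigma_0=0$, and we may choose $r$ with $S_r,\wt S_r\le\frac12$. Proposition~\ref{prop:tips}(b) and its mirror image give $N^L_s<\infty$ and $\wt N^R_t<\infty$. By Lemma~\ref{lem:corner}, $W$ satisfies $A^+$, $\wt W$ satisfies $A^-$, and the integral in \eqref{eq:test} converges on both sides of $0$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:signed}, \ref{thm:unique}(i) and \ref{thm:stable}]
Theorem~\ref{thm:signed} is immediate from Proposition~\ref{prop:agree}. Applied to two conditionally independent copies, it shows that each flow line is determined by $h$. Any two flow lines are then conditionally independent given $h$, hence equal. This is Theorem~\ref{thm:unique}(i).

In the setting of Theorem~\ref{thm:stable}, let $W$ be the flow line of $h$. By Proposition~\ref{prop:compact}, the triples $(h^0,W^n,W)$ are tight. In every subsequential limit the last two coordinates are flow lines of the same field, so they are equal. Hence $W^n\to W$ in probability.
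\end{proof}

\subsection{Two flow lines}

\begin{proof}[Proof of Theorem~\ref{thm:unique}(ii)]
We first construct two flow lines with different laws. Let $\nu_n$ equal $2\lambda\,dx$ on $(-1/n,0)$ and $\nu$ elsewhere, and take a flow line for $\nu_n$. The data on $(-1/n,0)$ is $-\lambda$, so we may regard this interval as part of the left side of the hull. Precisely, let $L'_t=V_t(-1/n)$, and let $m'$ be the contribution of $(-\infty,-1/n]$ to $m^L$. Then $L+m^L=L'+m'+1/n$. So \eqref{eq:Y} holds for $Y'=X^R/(R-L')$, with $R-L'\ge S$ in place of $S$ and $m'$ in place of $m^L$. Since $Y'_0=0$, for $\eps>0$ we get
\[
 \E[Y'_{\tau_\eps}]\le\E\int_0^{\tau_\eps}\frac{dm^R_t}{S_t}=\frac1{2\lambda}\int_{\R_+}\nu(dx)\,\E\int_0^{\tau_\eps}\frac{-dq_t(x)}{S_t}.
\]
While $S_t\le x/2$, we have $V_t(x)-W_t\ge x/2$, so $-dq_t(x)\le8\,dt/x^2$. Also $8\,dt/S_t\le dS_t$ by (L1). These times therefore contribute at most $\min(x/2,\eps)/x^2$ to the inner integral. Later times occur only if $x<2\eps$, and they contribute at most $2/x$. Thus
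\[
 \E[Y'_{\tau_\eps}]\le C\int_{\R_+}\min\Big(\frac1x,\frac\eps{x^2}\Big)\nu(dx).
\]
The right side does not depend on $n$, and it tends to $0$ with $\eps$ because \eqref{eq:test} fails. Since $|L'-L|\le1/n$, Proposition~\ref{prop:compact} yields a flow line for $\nu$ with $\E[Y_{\tau_\eps}]\le\frac13$ for all small $\eps$. The mirror construction yields one with $\E[Y_{\tau_\eps}]\ge\frac23$.

Couple these two flow lines to be conditionally independent given $h$. They differ with positive probability. By Proposition~\ref{prop:agree}, each of $A^+$ and $A^-$ has positive probability for some flow line.

For any flow line, $\CF_{0+}$ is independent of $h$, as one sees by letting $\tau\downarrow0$ in Definition~\ref{def:flow}. Conditioning on an event in $\CF_{0+}$ preserves the decomposition at all positive times, and so it produces a flow line. We obtain flow lines $W^\pm$ for which $A^\pm$ has probability one. By Lemma~\ref{lem:exclusive}, $A^\mp$ has probability zero for $W^\pm$. By Proposition~\ref{prop:agree}, two conditionally independent copies of $W^\pm$ agree. So $W^+$ and $W^-$ are determined by $h$, and they are almost surely distinct.

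Let $W$ be any flow line. By Proposition~\ref{prop:agree} and Lemma~\ref{lem:exclusive}, $W=W^-$ on the event that $W$ satisfies $A^-$, and $W=W^+$ off that event. The event is independent of $h$. Conversely, Definition~\ref{def:flow} is preserved under mixtures of couplings.
\end{proof}

\subsection{Continuity}

In this subsection $\kappa\in(0,4)$ and $\nu$ is admissible. By (L5), the tip $\eta(t)\in\h$ is defined for $t\notin\CZ$, and on each component of the complement of $\CZ$ the hull grows by a simple continuous path. For $t\in\CZ$, set $\eta(t)=b_t$ if $X^R_t=0$ and $\eta(t)=a_t$ if $X^L_t=0$.

Let $\tau<T$ be a stopping time, and let $y\in(W_\tau,R_\tau]$ and $\delta>0$ be $\CF_\tau$-measurable. Run the Loewner flow from time $\tau$. Let $y_t$ and $y_t+d_t$ be the images of $y$ and $y+\delta$, and let $X_t=y_t-W_t$. These are defined until $X$ hits $0$. Set
\[
 I(y)=\int_{\R_-}\frac{q_\tau(x)\,\nu(dx)}{(y-V_\tau(x))^2},\qquad\ell(y)=\min\big(y-W_\tau,1/I(y)\big).
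\]

\begin{lemma}\label{lem:onepoint}
There is $\gamma=\gamma(\kappa)>0$ such that, for each $c_0>0$, the conditional probability given $\CF_\tau$ that $d_t/X_t\ge c_0$ at some time before $X$ hits $0$ is at most $C(\kappa,c_0)(\delta/\ell(y))^\gamma$.
\end{lemma}

\begin{proof}
Since $\kappa<4$, we may take $\gamma$ and $c_0$ so small that $2c_1:=\frac2{1+c_0}-\frac\kappa2(1+\gamma)>0$. Let
\[
 k(x)=(1+\gamma)x^{-\gamma}+\gamma x^{1+\gamma}\quad\text{for }x\le1,\qquad k(x)=1+2\gamma\quad\text{for }x\ge1.
\]
Then $k$ is $C^1$ and nonincreasing, and $k(x)\ge x^{-\gamma}$. On $(0,1)$ we have $x^2k''=\gamma(1+\gamma)k$ and $-xk'\le\gamma k$. Put $x_1=c_2\ell(y)$, with $c_2\le1$ to be chosen, and $Z_t=d_t^\gamma k(X_t/x_1)$.

Since $X\le X^R$, \eqref{eq:sde} shows that $X+\sqrt\kappa B+m^L$ is nondecreasing. Also $\partial_t\log d_t=-2/(X_t(X_t+d_t))$. So until $d_t/X_t$ reaches $c_0$, the drift of $Z$ is at most
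\[
 \gamma Z_t\one_{\{X_t\le x_1\}}\Big(-\frac{2c_1\,dt}{X_t^2}+\frac{dm^L_t}{X_t}\Big).
\]
For $x<0$, let $\Delta_t(x)=y_t-V_t(x)$, which increases with $t$. We split $m^L$ according to the size of $\Delta_\tau(x)$.

If $\Delta_\tau(x)>2x_1$ and $X_t\le x_1$, then $-dq_t(x)\le8q_\tau(x)\Delta_\tau(x)^{-2}dt$. These points contribute at most $4I(y)\,dt/(\lambda X_t)$ to $dm^L_t/X_t$. This is at most $c_1\,dt/X_t^2$ if $c_2$ is small.

For the other points we use $-dq_t(x)/X_t\le-d(q_t(x)/\Delta_t(x))$. This follows from the Loewner equation, and at a jump of $q_t(x)$ from $\Delta_t(x)=X_t$. So their total contribution to $\int dm^L/X$ is at most
\[
 \frac1{2\lambda}\int_{\{\Delta_\tau\le2x_1\}}\frac{q_\tau\,d\nu}{\Delta_\tau}\le\frac{x_1I(y)}\lambda\le\frac1\lambda .
\]
Thus $Z$ is within a bounded factor of a positive supermartingale. It starts from $(1+2\gamma)\delta^\gamma$, and it is at least $(c_0x_1)^\gamma$ when $d_t/X_t\ge c_0$.
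\end{proof}

Take $y=R_\tau$ at rational times $\tau$ with $X^R_\tau>0$, and let $\delta\to0$. We find that, almost surely, $b$ jumps at the end of every excursion of $X^R$. Since $\CZ$ has empty interior,
\begin{equation}\label{eq:strict}
 b_s<b_t\qquad\text{whenever }s<t\text{ and }X^R_t=0 .
\end{equation}

Call a time $\tau$ \textbf{clear} for a disk $U$ if there is a simple path $\Gamma$ in $D_\tau$, from $\infty$ to a boundary point and at positive distance from $U$, such that $g_\tau(\Gamma)$ ends at $W_\tau$.

\begin{lemma}\label{lem:deadend}
Let $U=B(w,\rho)$ with $w\in\ol\h$, and suppose that $P\nu\le A$ on $\partial U\cap\h$, where $A\ge1$. There is a smaller concentric disk $U'$ with the following property. Let $\tau$ be a stopping time. On the event that $\tau<T$ is clear for $U$ and $K_\tau$ meets $U'$,
\[
 \p[\eta(t)\in U'\text{ for some }t>\tau,\ t\notin\CZ\,|\,\CF_\tau]\le\tfrac12 .
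\]
\end{lemma}

\begin{proof}
Let $U'=B(w,\rho')$. We bound the probability of a visit to the right of $\Gamma$; the other side is symmetric. We work in the coordinates given by $g_\tau$. To the right of $\Gamma$, let $u$ be the image of the function
\[
 \min\Big(1,\frac{\log^+(\rho/|z-w|)}{\log(\rho/\rho')}\Big),
\]
and set $u=0$ elsewhere. Then $u$ is continuous, and its Dirichlet energy is at most $2\pi/\log(\rho/\rho')$.

Let $v$ be the Poisson integral of $(V_\tau)_*(q_\tau\nu|_{\R_-})$. By (L3), $v\le A$ on the image of $\partial U$. Each component of $U\cap D_\tau$ to the right of $\Gamma$ is cut off by a crosscut on $\partial U$ whose image has both endpoints in $(W_\tau,\infty)$, where $v$ vanishes. By the maximum principle, $v\le A$ wherever $u>0$.

Each point of $U'\cap D_\tau$ to the right of $\Gamma$ is cut off by a crosscut on $\partial U'$. Let $\Sigma$ be the image of such a crosscut. Because $\ol K_\tau$ meets $\partial U'$, $\Sigma$ has an endpoint $y\in(W_\tau,R_\tau]$. Put $\ell'=\min(y-W_\tau,6\pi A/I(y))$. Then $u$ vanishes on a connected set of diameter at least $\ell'$ in $\ol B(y,2\ell')$. Indeed, if $\ell'=y-W_\tau$, take a piece of the image of $\Gamma$. Otherwise take the segment $y+i[\ell',2\ell']$, on which $v\ge\ell'I(y)/(5\pi)>A$. On the other hand, $u=1$ on $\Sigma$.

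Let $e(r)$ be the energy of $u$ in $B(y,r)\cap\h$. By the Poincar\'e inequality, the mean of $u$ over this half-disk is within $Ce(r)^{1/2}$ of the mean at radius $r/2$. It is also within $Ce(r)^{1/2}$ of any constant value which $u$ takes on a connected subset of diameter at least $r/4$. Sum over dyadic scales between $\min(\operatorname{diam}\Sigma,2\ell')$ and $2\ell'$. We find $\delta$ in this range with
\begin{equation}\label{eq:energy}
 e(\delta)\ge c(\delta/\ell')^\gamma .
\end{equation}
If $\rho'$ is small, then \eqref{eq:energy} forces $\delta<2\ell'$. So $\delta\ge\operatorname{diam}\Sigma$, and the region cut off by $\Sigma$ lies in $\ol B(y,\delta)$. By the Vitali covering lemma, there are disjoint disks $B(y_j,\delta_j)$ satisfying \eqref{eq:energy} such that the disks $B(y_j,6\delta_j)$ cover all of these regions.

Suppose that the tip later visits $B(y_j,6\delta_j)$, and consider the first time $t$ at which the new hull meets the closure of this disk. The half-disk is not swallowed at that time. By (L4), $y_j$ is joined to the tip within the half-disk. So every path in the remaining domain from the boundary arc $[W_t,y_t]$ to the image of $[y_j+12\delta_j,\infty)$ corresponds to a path from $\ol B(y_j,6\delta_j)$ to that ray. Such paths have extremal length bounded below by a universal constant. By conformal invariance, $d_t/X_t\ge c_0$ for $y=y_j$ and $\delta=12\delta_j$, with $c_0$ universal.

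By Lemma~\ref{lem:onepoint} and \eqref{eq:energy}, the probability of a visit is at most
\[
 C\sum_j\Big(\frac{\delta_j}{\ell(y_j)}\Big)^\gamma\le\frac{CA^\gamma}{\log(\rho/\rho')},
\]
which is at most $\frac14$ when $\rho'$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Every $w\in\ol\h$ is the center of arbitrarily small disks $U$ as in Lemma~\ref{lem:deadend}; for real $w$ this follows from Fatou's theorem. Fix countably many pairs $(U,U')$ such that each point of $\ol\h$ lies in $U'$ for pairs with $U$ arbitrarily small. Let $\mathcal T$ be the countable family of hitting times of rational closed disks and exit times from the disks $B(0,n)$.

For each pair, there is almost surely no infinite sequence
\begin{equation}\label{eq:alt}
 s_1<t_1<s_2<t_2<\cdots,\qquad s_i\in\mathcal T\text{ clear for }U,\qquad t_i\notin\CZ,\quad\eta(t_i)\in U'.
\end{equation}
Indeed, by Lemma~\ref{lem:deadend}, a sequence with $k+1$ visits which uses only a given finite subfamily of $\mathcal T$ has probability at most $2^{-k}$.

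\emph{Left continuity and transience.} Let $t>0$ with $X^R_t=0$, and let $x=b_t$. Suppose that $w\ne x$ is a cluster point of $\eta(u)$ as $u\uparrow t$ with $u\notin\CZ$. Since $w\in\ol K_t$, we can choose a pair with $w\in U'$ and $\ol U\cap[x,\infty)=\emptyset$.

Consider small rational disks which contain $x$ and are centered at points $y>x$. By \eqref{eq:strict}, their hitting times are less than $t$ and tend to $t$ as the radii shrink. These times are clear for $U$ by (L4): go from the tip toward $y$ inside the small disk, and then run just above $[y,\infty)$. This produces a sequence \eqref{eq:alt}, a contradiction. Hence $\eta(u)\to\eta(t)$ as $u\uparrow t$ outside $\CZ$. As this holds at all times in $\CZ$ simultaneously, $\eta$ is left continuous.

The exit times from $B(0,n)$ increase to $T$ and are eventually clear for any given $U$. The same argument therefore shows that $\eta$ has no finite cluster point at $T$.

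\emph{The boundary of the hull.} If $z\in\partial K_t\cap\h$, take a small disk in $\h$ which contains $z$ and is centered in $D_t$. By (L4), its closure is first hit at a point of $\eta$. So $\partial K_t\cap\h$ is contained in the closure of $\eta[0,t]$.

\emph{Right continuity.} This is clear at $t=0$. Let $t>0$ with $X^R_t=0$, let $x=b_t$, and fix $\eps>0$. Choose $s<t$ with $\eta(s,t]\subseteq B(x,\eps)$, and choose $\rho<\min(\eps,\dist(x,K_s))$. By left continuity, each excursion of $\eta$ in $(s,t]$ ends on $[x-\eps,x+\eps]$. So the set
\[
 F=\ol{\eta(s,t]}\cup[x-\eps,x+\eps]
\]
is a continuum in $\ol B(x,\eps)$ which is disjoint from $D_t$.

Follow $\partial B(x,\rho)$ from $x+\rho$ until it leaves $D_t$. By the description of $\partial K_t$ above, this crosscut has both endpoints on $F$. It is thus a crosscut of the simply connected component of $(\C\cup\{\infty\})\setminus F$ containing $\infty$, so the region which it cuts off from $\infty$ lies in $\ol B(x,\eps)$. Its endpoints differ from $x$, so their images lie strictly on opposite sides of $W_t=R_t$. Hence this region contains $K_u\setminus K_t$ for $u$ slightly larger than $t$. This proves right continuity.

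Thus $\eta$ is continuous, and it generates the hulls. By (L5) and \eqref{eq:strict}, $\eta(t)\notin\ol K_s$ for $s<t$, so $\eta$ is simple.
\end{proof}

\end{document}
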